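\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\Ga}{\Gamma}
\newcommand{\gd}{\delta}
\newcommand{\dd}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Avr}{\operatorname{Avr}}
\newcommand{\Dir}{\operatorname{Dir}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\title[Mixing rates of negatively curved groups]{Mixing rates and critical exponents of negatively curved groups: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boucher computed the decay rate of ball averages in a positive cyclic representation of a hyperbolic group in terms of the critical exponent of its generating coefficient. We deduce this formula from two convolution inequalities on the group and the spectral theorem. The proof uses no boundary, no conformal measure and no counting theorem. It applies to word metrics as well as to strongly hyperbolic ones, and above half the growth rate it gives the norms up to multiplicative constants. We then recover the associated boundary representations, the characterisation of zero mixing rate and the quantitative property (T), without using ergodic theory.
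\end{abstract}

\maketitle

{\small\noindent\textbf{Key words:} hyperbolic groups, Poincar\'e series, mixing rates, spectral gap, boundary representations.}

\tableofcontents

\section{Introduction}

Let $\pi$ be a unitary representation of a group $\Ga$ with a proper invariant metric, and let $B_r$ be the ball of radius $r$ around the identity. One way to measure the spectral gap of $\pi$ is through the decay of the averages
$$\Avr_r(\pi)=\frac1{|B_r|}\sum_{g\in B_r}\pi(g).$$
Suppose that $\Ga$ is hyperbolic and that $\pi$ has a cyclic vector with a non-negative coefficient. Boucher \cite[Thm.~3]{Bou} showed that the decay rate can then be read off from a Poincar\'e series. The purpose of this paper is to give a short proof of his theorem.

\subsection{Cogrowth formulas and boundary representations}\label{subsec:history}\hfill\break

Relations between a spectral radius and a critical exponent go back to Grigorchuk \cite{Gri} and Cohen \cite{Coh} for free groups, and to Elstrodt, Patterson and Sullivan for hyperbolic manifolds (see \cite{Sul}).

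Apart from \cite{Bou}, the closest work is that of Coulon, Dal'Bo and Sambusetti \cite[App.~B]{CDS}. They obtain a formula of this kind for the representations $\ell^2(\Ga/H)$ of a hyperbolic group. It rests on a pointwise estimate for the convolution powers of spherical measures, which uses the purely exponential growth of $\Ga$ proved by Coornaert \cite{Coo}. Skenderi and Yehuda \cite[Lem.~4.2]{SY} recently extracted from it a bound uniform in $H$. For the regular representation, Nica \cite{Nic} bounds spherical averages by sums of exponentials of the Busemann cocycle. He estimates these sums by means of rough medians, again assuming a purely exponential bound on growth.

Boucher's proof for general positive representations has two parts. The upper bound is a Schur test in an auxiliary $L^2$-space, supported by shadow estimates. The lower bound comes from a boundary representation weakly contained in $\pi$, built by a Patterson--Sullivan procedure.

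We keep the exponential test function of these works and the median decomposition of \cite{Nic}. We also use the familiar device of computing an operator norm from high convolution powers, as in \cite{CHH}. Two things shorten the proof. First, the test function is paired directly with the coefficient of $\pi$, and the only counting needed is the convergence of a Poincar\'e series beyond its abscissa. Second, the lower bound follows from cutting geodesics into pieces. Boundary representations then become a consequence of the formula.

\subsection{An example: free groups}\hfill\break

Let $\Ga$ be a free group with its standard word length and growth rate $\gd$. Fix $x\in\Ga$ and $s>0$. An element $g$ shares its first $k$ letters with $x$ and then branches off along a word $b$. Thus $|g|=k+|b|$ and $|g^{-1}x|=|x|-k+|b|$, so that
$$\sum_{g\in B_r}e^{-s|g^{-1}x|}\le e^{-s|x|}\sum_{b}e^{-s|b|}\sum_{k\le r-|b|}e^{sk}\le \frac{e^{sr}}{1-e^{-s}}\Big(\sum_b e^{-2s|b|}\Big)e^{-s|x|}.$$
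For $s>\gd/2$, convolution by $B_r$ therefore multiplies the weight $e^{-s|x|}$ by at most a constant times $e^{sr}$. This bounds the norm of the ball sum in $\pi$ as soon as the weight is summable against the coefficient of $\pi$. These two conditions on $s$ account for the maximum in Theorem~\ref{thm:main}.

\subsection{Statement of results}

\subsubsection{Critical exponent and mixing rate}

Throughout, $\Ga$ is a non-elementary hyperbolic group. It carries a left-invariant metric $d$ that is hyperbolic, roughly geodesic and quasi-isometric to a word metric. We write $|g|=d(e,g)$ and $\gd=\limsup_r\frac1r\log|B_r|\in(0,\infty)$.

A \emph{positive cyclic representation} $[\pi,v]$ is a unitary representation with a cyclic unit vector $v$ such that $\phi(g)=\langle\pi(g)v,v\rangle\ge0$ for all $g$. Its \emph{critical exponent} $\gd(\phi)\le\gd$ is the abscissa of convergence of
$$\cP(\phi;s)=\sum_{g\in\Ga}\phi(g)e^{-s|g|}.$$
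The trivial representation has $\phi=\one$ and $\gd(\one)=\gd$. We put
$$\alpha=\alpha(\phi)=\max\{\gd(\phi),\gd/2\}.$$
The \emph{mixing rate}, or entropy, of a unitary representation is $h(\pi)=-\limsup_r\frac1r\log\|\Avr_r(\pi)\|$.

\begin{thm}\label{thm:main}
There are a constant $c$ and a continuous function $K$ on $(\gd/2,\infty)$, depending only on $(\Ga,d)$, such that every positive cyclic representation $[\pi,v]$ satisfies
\begin{equation}\label{eq:main}
e^{\alpha(r-c)}\le\Big\|\sum_{g\in B_r}\pi(g)\Big\|\le K(s)e^{sr}\qquad(r>c,\ s>\alpha).
\end{equation}
Consequently
$$h(\pi)=-\lim_{r\to\infty}\frac1r\log\|\Avr_r(\pi)\|=\gd-\max\{\gd(\phi),\gd/2\}.$$
In particular $0\le h(\pi)\le\gd/2$, and $\alpha$ does not depend on the positive cyclic vector $v$.
\end{thm}

The formula for $h(\pi)$ is \cite[Thm.~3]{Bou}, where $d$ is also assumed to be strongly hyperbolic. That statement adds that $\gd(\phi)$ itself is independent of $v$. This follows when $\gd(\phi)>\gd/2$, but it is false in general (Remark~\ref{rem:vector}).

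The bounds \eqref{eq:main} give more than the exponential rate.

\begin{cor}\label{cor:sharp}
Let $r>c$. If $\gd(\phi)>\gd/2$, then $\|\Avr_r(\pi)\|\asymp e^{-(\gd-\gd(\phi))r}$. Otherwise $C^{-1}e^{-\gd r/2}\le\|\Avr_r(\pi)\|\le Cre^{-\gd r/2}$, with $C=C(\Ga,d)$.
\end{cor}

\subsubsection{The critical case and boundary representations}

For the remaining statements we assume, as in \cite{Bou}, that $d$ is strongly hyperbolic. They are Theorems 4, 5 and 6 of that paper.

\begin{thm}\label{thm:crit}
For a positive cyclic representation $[\pi,v]$ the following are equivalent:
\begin{enumerate}
\item $\pi$ has almost invariant vectors;
\item $\gd(\phi)=\gd$;
\item $h(\pi)=0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:T}
If $\Ga$ has property (T), then $h(\pi)$ is bounded below by a positive constant, uniformly over all weakly mixing unitary representations $\pi$.
\end{thm}

Boundary representations and their dimension are defined in Subsection~\ref{subsec:density}.

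\begin{thm}\label{thm:boundary}
Every positive cyclic representation $[\pi,v]$ weakly contains a boundary representation $\pi^\dd$ of dimension $\alpha$, and none of larger dimension. The kernel of $\pi$ acts trivially in $\pi^\dd$, and the coefficient $\langle\pi^\dd(\cdot)\one,\one\rangle$ has critical exponent $\alpha$. If $\gd(\phi)=\gd$, then $\pi^\dd$ is the trivial representation.
\end{thm}

The dimension is written $\gd(\phi)$ in \cite[Thm.~6]{Bou}, but the construction there also produces $\alpha$; see \cite[\S4.1]{Bou}.

For $\ell^2(\Ga/H)$, the equivalence of (1) and (2) in Theorem~\ref{thm:crit} is the amenability theorem of \cite{CDS,CDST}. The implication $(2)\Rightarrow(1)$ is obtained from symbolic dynamics in \cite{CDS}, and from double ergodicity in \cite{CDST,Bou}. Here it follows from the Jordan decomposition of a signed measure.

\subsection{Organisation of the paper}\hfill\break

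Section~\ref{sec:prelim} contains the two convolution inequalities, and Theorem~\ref{thm:main} is proved in Subsection~\ref{subsec:proof}. Nothing else is needed for that proof. Section~\ref{sec:boundary} derives Theorems~\ref{thm:crit}, \ref{thm:T} and \ref{thm:boundary} from it.

\subsection{Notations and symbols}\hfill\break

We write $w_s(g)=e^{-s|g|}$, $\chi_r$ for the indicator function of $B_r$, and $\Dir_g$ for the Dirac mass at $g$. Convolution is $f*f'(x)=\sum_gf(g)f'(g^{-1}x)$, and $\pi(f)=\sum_gf(g)\pi(g)$. The symbol $\asymp$ means equality up to multiplicative constants independent of $r$. Recall that $\pi'$ is weakly contained in $\pi$ if and only if $\|\pi'(f)\|\le\|\pi(f)\|$ for all $f\in\mathbb{C}[\Ga]$ \cite[Thm.~F.4.4]{BHV}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hyperbolicity and rough geodesics}\hfill\break

Let $(x,y)=\frac12(|x|+|y|-d(x,y))$ be the Gromov product. The assumptions on $d$ provide a constant $c\ge1$ with the following two properties.
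\begin{itemize}
\item[(H)] $(x,z)\ge\min\{(x,y),(y,z)\}-c$ for all $x,y,z\in\Ga$.
\item[(G)] For every $x\in\Ga$ there are points $x_t\in\Ga$, $0\le t\le|x|$, with $x_0=e$, $x_{|x|}=x$ and $\big|d(x_t,x_{t'})-|t-t'|\big|\le c$.
\end{itemize}

\subsection{Two convolution inequalities}\hfill\break

\begin{lem}\label{lem:cut}
For $r>c$ and $n\ge1$ one has $\chi_{n(r-c)}\le\chi_r^{*n}$.
\end{lem}

\begin{proof}
Let $|x|\le n(r-c)$ and $t_j=j|x|/n$. By (G), $x$ is the product of the $n$ elements $x_{t_{j-1}}^{-1}x_{t_j}$ of $B_r$.
\end{proof}

For $s>\gd/2$ set
$$K(s)=\frac{e^{(10c+2)s}}{1-e^{-s}}\,\cP(\one;2s).$$
This function is finite and continuous.

\begin{lem}\label{lem:weight}
For $s>\gd/2$ and $r\ge0$ one has $\chi_r*w_s\le K(s)e^{sr}w_s$.
\end{lem}

\begin{proof}
Fix $x\in\Ga$. To $g\in B_r$ associate $k=\lfloor(g,x)\rfloor\in[0,|x|]$ and $b=x_k^{-1}g$. The pair $(k,b)$ determines $g$. By (G) we have $(x_k,x)\ge k-c$, so (H) gives $(x_k,g)\ge k-2c$. Hence
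$$|b|=|x_k|+|g|-2(x_k,g)\le|g|-k+5c.$$
It follows that $k\le r-|b|+5c$ and that
$$|x|-|g^{-1}x|=2(g,x)-|g|\le k-|b|+5c+2.$$
Summing a geometric series in $k$, we get
$$\frac{\chi_r*w_s(x)}{w_s(x)}\le e^{(5c+2)s}\sum_{b\in\Ga}e^{-s|b|}\sum_{k\le r-|b|+5c}e^{sk}\le K(s)e^{sr}.\qedhere$$
\end{proof}

\section{Spectral bounds}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}\hfill\break

Fix $r>c$ and let $T=\pi(\chi_r)$. This operator is self-adjoint, because $B_r$ is symmetric.

\medskip\noindent\emph{Upper bound.}
Let $s>\alpha$ and $\Lambda=K(s)e^{sr}$. Since $\Dir_e\le w_s$, iterating Lemma~\ref{lem:weight} gives $\chi_r^{*n}\le\chi_r^{*n}*w_s\le\Lambda^nw_s$. As $\phi\ge0$, for every $a\in\Ga$ we obtain
$$\|T^n\pi(a)v\|^2=\sum_g\chi_r^{*2n}(g)\,\phi(a^{-1}ga)\le\Lambda^{2n}e^{2s|a|}\,\cP(\phi;s).$$
The last series is finite. Hence the spectral projection of $T$ for the complement of $[-\Lambda,\Lambda]$ annihilates every vector $\pi(a)v$. These vectors span a dense subspace, so $\|T\|\le\Lambda$.

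\medskip\noindent\emph{Lower bound.}
Put $\ell=r-c$. By Lemma~\ref{lem:cut},
$$\sum_{g\in B_{n\ell}}\phi(g)\le\langle T^nv,v\rangle\le\|T\|^n\qquad(n\ge1).$$
In particular $\|T\|\ge1$. If $e^{s\ell}>\|T\|$, then $s>0$ and
$$\cP(\phi;s)\le\sum_{n\ge1}e^{-s(n-1)\ell}\|T\|^n<\infty.$$
Thus $\|T\|\ge e^{\gd(\phi)\ell}$. For the trivial representation this reads $|B_r|\ge e^{\gd\ell}$. Therefore we also have
$$\|T\|^2\ge\|Tv\|^2=\sum_{g,g'\in B_r}\phi(g^{-1}g')\ge|B_r|\ge e^{\gd\ell}.$$
Together these give $\|T\|\ge e^{\alpha\ell}$, and \eqref{eq:main} is proved.

\medskip
By \eqref{eq:main}, $\frac1r\log\|\pi(\chi_r)\|\to\alpha$. For the trivial representation this says that $\frac1r\log|B_r|\to\gd$. Subtracting gives the formula for $h(\pi)$. \qed

\subsection{Sharp estimates and the choice of the vector}\hfill\break

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
If $\alpha>\gd/2$, let $s$ decrease to $\alpha$ in \eqref{eq:main} to get $\|\pi(\chi_r)\|\asymp e^{\alpha r}$. The trivial representation then gives Coornaert's estimate $|B_r|\asymp e^{\gd r}$, and the first claim follows. This estimate also yields $\cP(\one;\gd+2/r)=O(r)$. For the second claim, take $s=\gd/2+1/r$ in \eqref{eq:main}.
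\end{proof}

\begin{rem}\label{rem:vector}
Below $\gd/2$ the exponent $\gd(\phi)$ can depend on $v$. In the regular representation $\lambda$, the Poincar\'e series of $\Dir_e$ converges for every $s$. Now let $\mu$ be the uniform probability on a symmetric generating set contained in $B_L$. Since $\Ga$ is non-amenable, Kesten's theorem \cite{Kes} gives $\|\lambda(\mu)\|<1$. Choose $1<t<\|\lambda(\mu)\|^{-1}$ and put $u=\sum_{n\ge0}t^n\mu^{*n}\in\ell^2(\Ga)$. This vector is non-negative, and it is cyclic because $(1-t\lambda(\mu))u=\Dir_e$. Its coefficient at $g$ is at least $u(e)u(g)\ge u(g)$. For $s>0$ its Poincar\'e series therefore dominates $\sum_n(te^{-sL})^n$, so its exponent is at least $(\log t)/L>0$.
\end{rem}

\section{Boundary representations and the critical case}\label{sec:boundary}

In this section $d$ is strongly hyperbolic. We use only one consequence of this: each function $x\mapsto(g,x)$ extends continuously to the Gromov compactification $\ol\Ga=\Ga\cup\dd\Ga$ \cite{NS}.

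\subsection{Density representations}\label{subsec:density}\hfill\break

For $\beta>0$ and $g\in\Ga$, the function
$$p^\beta_g(x)=\frac{w_\beta(g^{-1}x)}{w_\beta(x)}=e^{\beta(2(g,x)-|g|)}$$
extends continuously to $\ol\Ga$. The formula $\rho_\beta(g)f=p_g^\beta\,f(g^{-1}\cdot)$ defines representations of $\Ga$ on $\cC(\ol\Ga)$ and on $\cC(\dd\Ga)$.

Let $m$ be a probability on $\dd\Ga\times\dd\Ga$ such that the form
$$Q(f,f')=\int f(\xi)\ol{f'(\eta)}\,dm(\xi,\eta)$$
is Hermitian, positive semi-definite and $\rho_\beta$-invariant. We call the unitary representation on the separated completion of $(\cC(\dd\Ga),Q)$ a \emph{boundary representation of dimension $\beta$}. If $\nu$ is the marginal of $m$, the coefficient of the unit vector $\one$ is $g\mapsto\nu(p_g^\beta)$.

These are the $(\nu,E,\beta/\gd)$-complementary series of \cite{Bou}. Indeed, invariance of $Q$ means that $g_*m=(p_g^\beta\otimes p_g^\beta)m$, so $\nu$ is quasi-invariant. The operator $E$ is the Markov operator obtained by disintegrating $m$ over $\nu$.

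For $r>c$ we have
\begin{equation}\label{eq:spikes}
e^{\beta(r-2c)}\le\sum_{g\in B_r}p_g^\beta\le K(\beta)e^{\beta r}\quad\text{on }\dd\Ga,
\end{equation}
where the upper bound requires $\beta>\gd/2$. By continuity it suffices to check this at points $x\in\Ga$ with $|x|\ge r$. There the upper bound is Lemma~\ref{lem:weight}, and the lower bound is given by the single term $g=x_{r-c}$.

The next lemma is a dual form of the decomposition of positive functions into spikes due to Connell and Muchnik \cite{CM}. In this form it has a direct proof.

\begin{lem}\label{lem:pos}
Let $\beta>\gd/2$, and let $\tau$ be a finite signed measure on $\dd\Ga$ with $\tau(p^\beta_g)\ge0$ for all $g\in\Ga$. Then $\tau\ge0$.
\end{lem}

\begin{proof}
Let $f\in\cC(\ol\Ga)$ be non-negative, and consider on $\dd\Ga$ the functions
$$F_r=e^{-\beta r}\sum_{g\in B_r}f(g)p_g^\beta,\qquad G_r=e^{-\beta r}\sum_{g\in B_r}p_g^\beta.$$
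Given $\varepsilon>0$, compactness provides $k$ such that $|f(g)-f(\xi)|\le\varepsilon$ whenever $(g,\xi)\ge k$. Splitting the sum according to this condition gives
$$|F_r-fG_r|\le\varepsilon K(\beta)+2\|f\|_\infty e^{2\beta k}\sum_{g\in B_r}w_{2\beta}(g)e^{-\beta(r-|g|)}.$$
The last sum tends to $0$ by dominated convergence. So $F_r-fG_r\to0$ uniformly.

Let $\tau=\tau_+-\tau_-$ be the Jordan decomposition. By hypothesis and \eqref{eq:spikes},
$$0\le\tau(F_r)\le K(\beta)\tau_+(f)-e^{-2\beta c}\tau_-(f)+o(1).$$
As $f$ is arbitrary, $\tau_-$ is dominated by a multiple of $\tau_+$. These two measures are mutually singular, so $\tau_-=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:boundary}}\hfill\break

The construction in the first two steps is that of \cite[\S3]{Bou}, with Patterson's auxiliary weight \cite{Pat}. Theorem~\ref{thm:main} replaces the convergence estimates needed there.

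\medskip\noindent\emph{Step 1: the weights.}
For $W\ge0$ on $\Ga$ put $M(W)=\sum_{x,y}W(x)W(y)\phi(y^{-1}x)$. This equals $\|\pi(W)v\|^2$ when $W$ has finite support. The terms with $y=e$ add up to $\cP(\phi;s)$ when $W=w_s$, and those with $y=x$ add up to $\cP(\one;2s)$. Hence $M(w_s)=\infty$ for $s<\alpha$.

Define a continuous function $\theta$ on $[0,\infty)$ by requiring that $\theta(0)=1$ and that $\log\theta$ have slope $1/j$ on $[t_{j-1},t_j]$, where $t_0=0$. Put $W_s(x)=\theta(|x|)w_s(x)$. The numbers $t_j\ge t_{j-1}+1$ are chosen inductively so that $M(W_\alpha\chi_{t_j})\ge j$. This is possible because keeping the slope $1/j$ forever would give $W_\alpha\ge w_{\alpha-1/j}$.

By monotone convergence, $M_s:=M(W_s)\to\infty$ as $s\downarrow\alpha$. For $s>\alpha$, since $\theta$ is increasing and subexponential, \eqref{eq:main} gives
$$M_s^{1/2}\le\sum_{n\ge1}\theta(n)e^{-s(n-1)}\|\pi(\chi_n)\|<\infty.$$

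\medskip\noindent\emph{Step 2: the limit.}
For $s>\alpha$, let $m_s$ be the probability on $\Ga\times\Ga$ giving mass $M_s^{-1}W_s(x)W_s(y)\phi(y^{-1}x)$ to the point $(x,y)$. For $f\in\ell^\infty(\Ga)$ put
$$J_sf=M_s^{-1/2}\sum_xW_s(x)f(x)\pi(x)v.$$
The sum over a finite set $A$ has squared norm at most $\|f\|_\infty^2m_s(A\times A)$, so the series converges. Moreover
$$\langle J_sf,J_sf'\rangle=\int f\otimes\ol{f'}\,dm_s,\qquad\|J_sf\|\le\|f\|_\infty.$$
Since $M_s\to\infty$, we have $J_sf\to0$ as $s\downarrow\alpha$ for finitely supported $f$, and hence for all $f\in c_0(\Ga)$.

Let $m$ be a weak limit of $m_s$ on $\ol\Ga\times\ol\Ga$ along a sequence $s\downarrow\alpha$. All limits below are taken along this sequence. The measure $m$ is symmetric, and $m(\{x\}\times\ol\Ga)=\lim\langle J_s\Dir_x,J_s\one\rangle=0$ for $x\in\Ga$. So $m$ is carried by $\dd\Ga\times\dd\Ga$. Its form satisfies $Q(f,f')=\lim\langle J_sf,J_sf'\rangle$ for $f,f'\in\cC(\ol\Ga)$, and is therefore Hermitian and positive semi-definite.

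A change of variable gives $\pi(g)J_sf=J_s\big(q_s\,f(g^{-1}\cdot)\big)$, where $q_s(x)=W_s(g^{-1}x)/W_s(x)$. Now $q_s\to q_\alpha$ uniformly, and $q_\alpha-p_g^\alpha\in c_0(\Ga)$ because the slope of $\log\theta$ tends to $0$. Thus
\begin{equation}\label{eq:inter}
\|\pi(g)J_sf-J_s\rho_\alpha(g)f\|\to0\qquad(g\in\Ga,\ f\in\cC(\ol\Ga)).
\end{equation}
So $Q$ is $\rho_\alpha$-invariant, and it defines a boundary representation $\pi^\dd$ of dimension $\alpha$. For $F\in\mathbb{C}[\Ga]$, \eqref{eq:inter} gives
$$Q(\rho_\alpha(F)f,\rho_\alpha(F)f)=\lim\|\pi(F)J_sf\|^2\le\|\pi(F)\|^2Q(f,f).$$
Hence $\pi^\dd$ is weakly contained in $\pi$. Taking $F=\Dir_g-\Dir_e$ shows that the kernel of $\pi$ acts trivially.

\medskip\noindent\emph{Step 3: the exponent.}
Let $\pi'$ be a boundary representation of dimension $\beta$ that is weakly contained in $\pi$. By \eqref{eq:spikes} and \eqref{eq:main}, for all $s>\alpha$ and $r>c$,
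$$e^{\beta(r-2c)}\le\sum_{g\in B_r}\langle\pi'(g)\one,\one\rangle\le\|\pi(\chi_r)\|\le K(s)e^{sr}.$$
Hence $\beta\le\alpha$. For $\pi'=\pi^\dd$, the same inequalities show that the coefficient of $\one$ has critical exponent $\alpha$.

\medskip\noindent\emph{Step 4: the case $\gd(\phi)=\gd$.}
Step 2 applied to the trivial representation, whose kernel is $\Ga$, yields a probability $\nu_0$ on $\dd\Ga$ with $\nu_0(p_g^\gd)=1$ for all $g$. Let $\nu$ be the marginal of the measure $m$ attached to $\pi$. Then
$$(\nu_0-\nu)(p_g^\gd)=1-\langle\pi^\dd(g)\one,\one\rangle\ge0.$$
By Lemma~\ref{lem:pos} the measure $\nu_0-\nu$ is non-negative. Its total mass is zero, so it vanishes. Thus $\langle\pi^\dd(g)\one,\one\rangle=1$ for all $g$, and $\one$ is invariant.

Lemma~\ref{lem:pos} also shows that no non-zero signed measure annihilates all the functions $p_g^\gd=\rho_\gd(g)\one$. By the Hahn--Banach theorem they span a dense subspace of $\cC(\dd\Ga)$. So $\one$ is cyclic, and $\pi^\dd$ is the trivial representation. \qed

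\subsection{Almost invariant vectors and property (T)}\hfill\break

\begin{proof}[Proof of Theorem \ref{thm:crit}]
If (1) holds, then $\|\Avr_r(\pi)\|=1$ for all $r$, which gives (3). By Theorem~\ref{thm:main}, (3) implies (2). If (2) holds, Step 4 and \eqref{eq:inter} give $\langle\pi(g)J_s\one,J_s\one\rangle\to1$ for all $g$. So the unit vectors $J_s\one$ are almost invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:T}]
Let $\alpha_0$ be the supremum of $\alpha(\phi)$ over the positive cyclic representations with no non-zero invariant vector. Suppose that $\alpha_0=\gd$, and choose such representations $[\pi_n,v_n]$ with $\gd(\phi_n)\to\gd$. The unit vector $\bigoplus_{n\ge1}2^{-n/2}v_n$ has coefficient $\sum_n2^{-n}\phi_n$, whose exponent is $\gd$. The subrepresentation of $\bigoplus_n\pi_n$ that it generates has no non-zero invariant vector, yet it has almost invariant vectors by Theorem~\ref{thm:crit}. This contradicts property (T), so $\alpha_0<\gd$.

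Now let $\pi$ be weakly mixing, meaning that $\pi\otimes\ol\pi$ has no non-zero invariant vector. For a unit vector $u$, the coefficient of $u\otimes\ol u$ is $|\langle\pi(\cdot)u,u\rangle|^2\ge0$. The Cauchy--Schwarz inequality and \eqref{eq:main} give, for $s>\alpha_0$ and $r>c$,
$$|\langle\Avr_r(\pi)u,u\rangle|^2\le\frac1{|B_r|}\sum_{g\in B_r}|\langle\pi(g)u,u\rangle|^2\le K(s)e^{sr-\gd(r-c)}.$$
This bound does not depend on $u$, and $\Avr_r(\pi)$ is self-adjoint. Hence $h(\pi)\ge(\gd-\alpha_0)/2>0$.
\end{proof}

\end{document}
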